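\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Typical potentials with logarithmic singularities]{Thermodynamic formalism for typical potentials with logarithmic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study potentials $\psi=\log|g|$ over uniformly hyperbolic systems of arbitrary dimension, where $g$ may vanish on a hypersurface. For almost every $g$, in any class of regularity from H\"older to polynomial, the integrals of $\psi$ over all invariant measures are uniformly bounded, and any part of the integral that escapes into the singularities costs a proportional amount of entropy. It follows that the pressure of $t\psi$ is finite for all $t$ and analytic on an open half-line containing $[0,\infty)$. For the doubling map on $\TT^d$ we obtain the Birkhoff spectrum, and we show that the fast scaling known from the Thue--Morse potential does not occur. For typical H\"older or $C^1$ functions and $d\geq2$, we find the optimal constant of proportionality and prove that the pressure is analytic on the whole real line, except for at most one freezing transition.
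\end{abstract}

\maketitle

\section{Introduction and main results}

The thermodynamic formalism of a H\"older continuous potential $\psi$ over a uniformly hyperbolic system is well understood. The pressure of $t\psi$ is analytic in $t$, and each $t\psi$ has a single equilibrium measure. The Legendre transform of the pressure measures the sets on which the Birkhoff sums $S_n\psi$ grow at a prescribed linear rate \cite{Bowen,PW,Ruelle}. Many natural potentials are instead of the form $\psi=\log|g|$, for a regular function $g$ with zeros, and then each of these statements is in question.

The best known example is $g(x)=\sin^2(\pi x)$ over the doubling map, which has the Thue--Morse measure as its equilibrium measure. Here the pressure is infinite for $t<0$, and the Birkhoff spectrum is maximal on a half-line \cite{BGKS}. Gohlke, Lamprinakis and Schmeling \cite{GLS} showed that the points with $S_n\psi\sim-cn^\gamma$ have full dimension for all $1<\gamma<2$ and $c>0$, and they described the critical scaling $n^2$. Fan, Schmeling and Shen \cite{FSS} moved the zero to an arbitrary point of the circle. They proved that the integrals of $\psi$ are bounded below, except for a residual set of positions of dimension zero, and they computed the Birkhoff spectrum. For the same family, the variational principle and the dependence on the position were studied in \cite{GKS,GLS2}. Recently, Nicol and Schindler \cite{NS} proved that the pressure is differentiable at $t=0$ if the zero is strictly preperiodic.

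All of these works concern a single singular point on the circle. An orbit that comes close to this point has to follow its orbit for a long time, and this drives the analysis. In higher dimensions the zeros of $g$ usually form a hypersurface. There is then no distinguished orbit to follow, and many close approaches can be in progress at once. The main difficulty is at negative $t$, where the weight $|g|^t$ is unbounded. For $t\leq-1$ it is not even Lebesgue integrable near a smooth hypersurface of zeros. In this paper we develop the formalism in this generality for typical $g$.

Let $T$ be a $C^1$ map of a compact manifold, which we embed smoothly in a Euclidean space. Let $\Lambda$ be a hyperbolic basic set (the \emph{invertible case}) or a transitive expanding repeller (the \emph{expanding case}). We write $\mc M$ for the invariant Borel probability measures on $\Lambda$, $h(\mu)$ for the entropy, and $\mu(f)=\int f\,\mathrm d\mu$. Given a H\"older continuous function $g\colon\Lambda\to\R$, we set $\psi=\log|g|$ and
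\[
P(t)=\sup_{\mu\in\mc M}\bigl(h(\mu)+t\mu(\psi)\bigr),\qquad
a_-=\inf_{\mu\in\mc M}\mu(\psi),\qquad a_+=\sup_{\mu\in\mc M}\mu(\psi).
\]
For $\kappa>0$, we call $g$ \emph{$\kappa$-tame} if the map
\[
\mu\mapsto h(\mu)-\kappa\,\mu(\psi)
\]
is finite and upper semicontinuous on $\mc M$. We call $g$ \emph{tame} if this holds for some $\kappa$. By compactness, a tame function satisfies $a_->-\infty$. Moreover, if $\mu_n\to\mu$ and $\mu_n(\psi)\to\mu(\psi)-\delta$, then
\[
\limsup_{n\to\infty}h(\mu_n)\leq h(\mu)-\kappa\delta .
\]
The Thue--Morse function is not tame, since it vanishes at a fixed point. Our first result shows that tameness is nevertheless the rule.

\begin{theorem}\label{THM:typical}
Let $0<\alpha\leq1$. There are $\kappa>0$ and $q_0\in\N$, depending only on $(\Lambda,T)$ and $\alpha$, with the following property. For every $\alpha$-H\"older function $g_0$, every $q\geq q_0$ and Lebesgue almost every polynomial $p$ of degree at most $q$, the function $g=g_0+p$ is $\kappa$-tame.
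\end{theorem}

Recall that a property is \emph{prevalent} in a Banach space if it holds on a Borel set all of whose translates have full measure for some compactly supported probability measure \cite{HSY}. Tameness is thus prevalent in H\"older spaces and in $C^r$, and it holds for almost every real trigonometric polynomial of large degree on a torus. For one fixed measure, the finiteness of $\mu(\psi)$ would follow from Fubini's theorem. The point of Theorem~\ref{THM:typical} is that the exceptional set does not depend on $\mu$. (Measures for which an integral of this kind diverges are called nonadapted in the theory of billiards \cite{CDLZ}.)

\begin{theorem}\label{THM:analytic}
Let $g$ be $\kappa$-tame. Then $P$ is finite on $\R$ and real analytic on $(-\kappa,\infty)$. For every $t>-\kappa$, the potential $t\psi$ has a unique equilibrium measure.
\end{theorem}

For the remaining results we specialize to the doubling map $x\mapsto2x$ on $\TT^d$. Let $X(a)$ be the set of points with $S_n\psi(x)/n\to a$.

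\begin{theorem}\label{THM:spectrum}
Let $g$ be tame for the doubling map on $\TT^d$.
\begin{enumerate}
\item The set $X(a)$ is empty for $a\in\R\setminus[a_-,a_+]$, and for $a\in(a_-,a_+)$ we have
\[
\dim_H X(a)=\frac1{\log2}\,\inf_{t\in\R}\bigl(P(t)-ta\bigr).
\]
\item Let $\Theta$ be increasing, with $\Theta(n)/n\to\infty$ and $\Theta(n+1)/\Theta(n)\to1$. Then there is no point $x$ for which $S_n\psi(x)/\Theta(n)$ has a finite non-zero limit.
\end{enumerate}
\end{theorem}

In particular, the level sets for the scaling $n^\gamma$, which have full dimension in \cite{GLS}, are empty for almost every $g$. As in \cite{FSS}, the notion of typicality matters. Among the functions that change sign, those with $a_-=-\infty$ are residual. Indeed, $a_-$ is upper semicontinuous in $g$, and an arbitrarily small constant can be added to $g$ to produce a periodic zero.

Our last result covers all values of $t$. For $\alpha=1$, the space $C^\alpha$ is the usual space $C^1$.

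\begin{theorem}\label{THM:main}
Consider the doubling map on $\TT^d$ with $d\geq2$, and let $0<\alpha\leq1$. A prevalent $g\in C^\alpha(\TT^d)$ either has no zeros or has the following properties.
\begin{enumerate}
\item The function $g$ is $1$-tame, and it is not $\kappa$-tame for any $\kappa>1$.
\item There is $t_c\in[-\infty,-1]$ such that $P$ is real analytic on $(t_c,\infty)$ and $P(t)=ta_-$ for $t\leq t_c$. For every $t>t_c$, the potential $t\psi$ has a unique equilibrium measure.
\item We have
\[
a_-\leq a_\infty:=\inf\{\mu(\psi)-h(\mu):\mu\in\mc M,\ h(\mu)\geq\alpha\log2\},
\]
and $t_c=-\infty$ unless $a_-=a_\infty$.
\end{enumerate}
\end{theorem}

The case $t_c=-\infty$ is not negligible; see Remark~\ref{REM:nofreeze}. We do not know whether a finite $t_c$ also occurs on a non-negligible set. Nor do we know whether Theorem~\ref{THM:main} holds in $C^r$ for $r>1$, where we obtain only Theorems~\ref{THM:typical}--\ref{THM:spectrum}.

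Let us describe the method and its sources. In Section~\ref{SEC:entropy} we show that tameness follows from an estimate at a single scale, by revealing $g$ one scale at a time. In Section~\ref{SEC:poly} we verify this estimate with a crude constant, using polynomial interpolation as in the work of Kaloshin and Hunt \cite{KH}. The optimal constant in Section~\ref{SEC:optimal} rests on an alternative. A close approach to the zeros either takes place at a new location, and is then unlikely, or it repeats another approach, and then the orbit can be compressed in the manner of Ziv and Lempel \cite{ZL}. Section~\ref{SEC:deep} uses the classical second moment method for Gaussian fields \cite{Kahane}. In Sections~\ref{SEC:analytic} and~\ref{SEC:spectrum} we induce on a variant of hyperbolic times \cite{Alves}. Inequalities between entropy and escape of mass are known in other settings \cite{EKP,ITV}, as is the passage from continuity properties of this kind to exponential tails \cite{BCS}.

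\section{Entropy and escape into the singularities}\label{SEC:entropy}

Markov partitions provide a transitive one-step subshift of finite type $\Sigma\subset A^{\Z}$ and a continuous surjection $\pi\colon\Sigma\to\Lambda$ with $\pi\circ\sigma=T\circ\pi$ \cite{Bowen,Ruelle}. In the expanding case we use the natural extension. Every invariant measure on $\Lambda$ lifts to $\Sigma$, and $\pi$ preserves the entropy of every invariant measure. Hence $P$ and tameness are unchanged if we replace $g$ by $g\circ\pi$, and we use the same notation on both spaces.

Intervals of positions are intervals of integers. Let $W_n=(-n,n]$ in the invertible case and $W_n=(0,n]$ in the expanding case, and let $C_n(x)$ be the set of points that agree with $x$ on $W_n$. There is $\theta<1$ such that $\pi C_n(x)$ has diameter $O(\theta^n)$. If $g$ is $\alpha$-H\"older, we obtain
\begin{equation}\label{EQ:osc}
|g(x)-g(y)|\leq Ce^{-\lambda n}\quad\text{for }y\in C_n(x),\qquad\text{where }\lambda=-\alpha\log\theta .
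\end{equation}
For the doubling map we take the full shift on $A=\{0,1\}^d$, with $\pi(x)=\sum_{k\geq1}x_k2^{-k}$ and $\lambda=\alpha\log2$. We write $x|n=x_1\cdots x_n$, and regard functions on $A^n$ as functions of $x|n$.

It is convenient to set $\varphi=-\psi$. We denote the supremum of $h(\mu)+\mu(F)$ over $\mc M$ by $\mc P(F)$. We use repeatedly that $h$ is upper semicontinuous. We also use that the maxima of a decreasing sequence of upper semicontinuous functions on a compact space converge to the maximum of the limit.

\begin{lemma}\label{LEM:criterion}
Suppose that for every $\mu\in\mc M$ and $\eps>0$ there is $K\in\R$ such that
\[
h(\mu')+\kappa\,\mu'\bigl((\varphi-K)_+\bigr)\leq h(\mu)+\eps
\]
for all $\mu'$ in a neighbourhood of $\mu$. Then $g$ is $\kappa$-tame. Moreover, being $\kappa$-tame is a Borel property of $g$ with respect to the uniform norm.
\end{lemma}

\begin{proof}
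The first claim holds because $\varphi-(\varphi-K)_+=\min\{\varphi,K\}$ is continuous and at most $\varphi$. For the second, we show that $g$ is $\kappa$-tame if and only if
\[
\lim_{K\to\infty}\mc P\bigl(F+\kappa(\varphi-K)_+\bigr)=\mc P(F)
\]
for all $F$ in a countable dense set of continuous functions. This suffices, since the expression under the limit is lower semicontinuous in $g$. The condition is necessary by the fact about maxima just recalled. It implies the hypothesis of the lemma because $h(\mu)=\inf_F(\mc P(F)-\mu(F))$; see \cite[Thm.~9.12]{Walters}.
\end{proof}

The next lemma combines estimates from all scales. For a probability vector $\nu$ on $A^m$, we write $\nu^{\otimes B}$ for the product vector on $A^{Bm}$.

\begin{lemma}\label{LEM:scales}
Let $L_j=L_0B^j$ with an integer $B\geq2$, and let $(\mc F_j)$ be a filtration of a probability space. Let $E_j\colon A^{L_j}\to[0,\infty)$ be $\mc F_j$-measurable random functions. Assume that there is a summable sequence $(\eps_j)$ such that
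\begin{equation}\label{EQ:one-scale}
\PP\Bigl(\sum_{w\in A^{L_j}}\nu^{\otimes B}(w)e^{E_j(w)}>2\Bigr)\leq\eps_j
\end{equation}
for every $j\geq1$ and every strictly positive $\mc F_{j-1}$-measurable probability vector $\nu$ on $A^{L_{j-1}}$. Then, almost surely, for every $\mu\in\mc M$ and $\eps>0$ there is $J$ such that
\[
h(\mu')+\sum_{j>J}\frac{\mu'(E_j)}{L_j}\leq h(\mu)+\eps
\]
for all $\mu'$ in a neighbourhood of $\mu$.
\end{lemma}

\begin{proof}
Fix $i\in\N$, a strictly positive rational probability vector $\rho$ on $A^{L_i}$, and $J\geq i$. Define probability vectors recursively by
\[
\nu_J=\rho^{\otimes B^{J-i}},\qquad \nu_j=Z_j^{-1}\nu_{j-1}^{\otimes B}e^{E_j}\quad(j>J),
\]
where $Z_j$ is the normalizing constant. Each $\nu_j$ is $\mc F_j$-measurable. Hence, with probability at least $1-\sum_{j>J}\eps_j$, we have $Z_j\leq2$ for all $j>J$. In this case every invariant measure $\mu'$ satisfies
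\[
h(\mu')\leq\frac{\mu'(-\log\nu_j)}{L_j}\leq\frac{\mu'(-\log\nu_{j-1})}{L_{j-1}}-\frac{\mu'(E_j)}{L_j}+\frac{\log2}{L_j}.
\]
Iterating the second inequality, we get
\[
h(\mu')+\sum_{j>J}\frac{\mu'(E_j)}{L_j}\leq\frac{\mu'(-\log\rho)}{L_i}+\frac1{L_J}\qquad\text{for all }\mu'\in\mc M .
\]
Almost surely, for each of the countably many $\rho$, this holds for arbitrarily large $J$. Given $\mu$ and $\eps$, choose $i$ and $\rho$ with $\mu(-\log\rho)/L_i<h(\mu)+\eps/2$, and use that $\mu'(-\log\rho)$ is continuous in $\mu'$.
\end{proof}

\section{Polynomial perturbations}\label{SEC:poly}

We first bound the number of close approaches that can be in progress at the same time.

\begin{lemma}\label{LEM:multiplicity}
There are $q_0,M\in\N$, depending only on $(\Lambda,T)$ and $\alpha$, with the following property. For $g_0$ and $q$ as in Theorem~\ref{THM:typical} and almost every $p$, the function $g=g_0+p$ satisfies
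\[
\sup_{x\in\Sigma}\#\{0\leq k<n:\varphi(\sigma^kx)\geq\lambda n\}\leq M
\]
for all large $n$.
\end{lemma}

\begin{proof}
Choose $m\in\N$ with $m\lambda>6\log\#A$, and set $q_0=m$ and $\eta=\lambda/(2m)$. We may restrict $p$ to a ball, on which the constants $C$ below may depend. Call $k\in[0,n)$ a \emph{visit} of $x$ if $\varphi(\sigma^kx)\geq\lambda n$, and call $\pi(\sigma^kx)$ its location.

Let $z_1,\dots,z_m\in\Lambda$ have mutual distances at least $r$, where $r\leq1$. The polynomials
\[
z\mapsto\prod_{j\neq i}\frac{\langle z-z_j,z_i-z_j\rangle}{|z_i-z_j|^2}
\]
show that $p\mapsto(p(z_i))_{i\leq m}$ has a right inverse of norm at most $Cr^{-m}$. Hence the set of $p$ with $|g(z_i)|\leq\delta$ for all $i$ has measure at most $C(\delta r^{-m})^m$.

In each non-empty cylinder on the positions $(-n,2n]$, fix a point $y$. Suppose that some $x$ has $m$ visits $k_i$ whose locations are $e^{-\eta n}$-separated, and let $y$ belong to the cylinder of $x$. For large $n$, the points $\pi(\sigma^{k_i}y)$ are $\frac12e^{-\eta n}$-separated, and $|g|\leq Ce^{-\lambda n}$ at each of them. The set of $p$ for which this happens has measure at most
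\[
C(\#A)^{3n}n^me^{-\lambda mn/2},
\]
which is summable in $n$. So, for almost every $p$ and all large $n$, the locations of the visits of any point are covered by $m$ balls of radius $e^{-\eta n}$.

Next, there are at most $e^{bk}$ periodic points of period at most $k$, for some $b>0$. Let $\zeta=\alpha\eta/(4b)$. The set of $p$ such that $|g|\leq e^{-\alpha\eta n/2}$ at some point of period at most $\zeta n$ has measure at most $Ce^{-\alpha\eta n/4}$. For almost every $p$, this occurs for finitely many $n$ only. If two visits with locations in the same ball were at most $\zeta n$ apart, the closing lemma would give a point of period at most $\zeta n$ with $|g|\leq Ce^{-\alpha\eta n}$. For large $n$ this is impossible. We can therefore take $M=\lceil m(1+1/\zeta)\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:typical}]
We set $\kappa=1/(12M)$. Fix an $\alpha$-H\"older function $f$, and let $g=f-c$ with $c$ uniformly distributed in $[0,1]$. By Lemma~\ref{LEM:criterion} and Fubini's theorem, it suffices to show that almost surely the conclusion of Lemma~\ref{LEM:multiplicity} implies that $g$ is $\kappa$-tame.

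Let $n_j=2^j$ and $L_j=3n_j$. Let $\delta_j$ be the power of $2$ in $(\frac12e^{-\lambda n_j},e^{-\lambda n_j}]$, and let $\mc F_j$ be generated by $c_j=\delta_j\lfloor c/\delta_j\rfloor$. Call $w\in A^{L_j}$ \emph{bad} if there are $x\in\Sigma$ with $x|L_j=w$ and $k\in[n_j,2n_j)$ such that
\[
|f(\sigma^kx)-c_j|\leq2e^{-\lambda n_j}.
\]
Set $E_j(w)=\lambda n_j/4$ if $w$ is bad, and $E_j(w)=0$ otherwise.

By \eqref{EQ:osc}, a given word can be bad only if $c$ lies in one of $n_j$ intervals of length $Ce^{-\lambda n_j}$. Given $\mc F_{j-1}$, the variable $c$ is uniform on an interval of length $\delta_{j-1}\geq\frac12e^{-\lambda n_j/2}$. For $\nu$ as in Lemma~\ref{LEM:scales}, we obtain
\[
\EE\sum_w\nu^{\otimes2}(w)\bigl(e^{E_j(w)}-1\bigr)\leq Cn_je^{-\lambda n_j/4},
\]
and Markov's inequality gives \eqref{EQ:one-scale}.

If $\varphi(\sigma^kx)\geq\lambda n_j$ for some $k\in[n_j,2n_j)$, then $x|L_j$ is bad. By Lemma~\ref{LEM:multiplicity}, there are at most $M$ such $k$ when $j$ is large. For large $j$ and all $\mu'\in\mc M$, this yields
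\[
\frac{\mu'(E_j)}{L_j}=\frac{\lambda}{12}\,\mu'\{x:x|L_j\text{ is bad}\}\geq\kappa\lambda n_j\,\mu'\{\varphi\geq\lambda n_j\}.
\]
The sum of the right-hand side over $j>J$ is at least $\kappa\mu'((\varphi-\lambda n_{J+1})_+)$. The claim follows from Lemmas~\ref{LEM:scales} and~\ref{LEM:criterion}.
\end{proof}

\section{The optimal constant}\label{SEC:optimal}

In this section and the next, $T$ is the doubling map, so that $\lambda=\alpha\log2<1$. We use the maximum metric on $\TT^d$. A word $u\in A^n$ determines a closed dyadic cube $Q_u$ with corner $z_u=\sum_{k\leq n}u_k2^{-k}$. For $u,v\in A^n$, we write $u\sim v$ if $Q_u$ meets $Q_v$. Equivalently,
\begin{equation}\label{EQ:adjacent}
2^nz_u\equiv2^nz_v+\beta\pmod{2^n}\quad\text{for some }\beta\in\{-1,0,1\}^d .
\end{equation}
Choose smooth functions $\phi_u\colon\TT^d\to[0,1]$ with gradient $O(2^{|u|})$, such that $\phi_u=1$ on $Q_u$ and $\phi_u=0$ on $Q_v$ whenever $|v|=|u|$ and $v\not\sim u$. For a fixed $g_0\in C^\alpha$, we consider
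\begin{equation}\label{EQ:random}
g=g_0+\sum_ub_{|u|}\,\xi_u\phi_u,\qquad b_n=(n+1)^{-2}2^{-\alpha n},
\end{equation}
where the $\xi_u$ are independent standard Gaussian variables. The sum runs over all words, including the empty one. Let $g_n$ be the partial sum over $|u|\leq n$, including $g_0$, for $n\geq1$. Let $\mc G_n$ be generated by the corresponding $\xi_u$.

Almost surely, $\max_{|u|=n}|\xi_u|=O(\sqrt n)$. The series then converges in $C^\alpha$, and $\|g-g_n\|_\infty=O(2^{-\alpha n})$. The law of $g-g_0$ is a Borel measure on a separable subspace, and we may condition it on a compact set of positive measure. Thus a Borel property is prevalent if it holds almost surely for every $g_0$.

Fix $H\in\N$. Let $\mc N$ be the set of words $u$ such that
\[
|g_{|v|}(z_v)|\leq H2^{-\alpha|v|}\quad\text{for every non-empty prefix $v$ of $u$},
\]
and let $D(x)=\sup\{n:x|n\in\mc N\}$. Almost surely, if $H$ is large enough, then $|g(x)|\leq2^{-\alpha n}$ implies $x|n\in\mc N$, and so
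\begin{equation}\label{EQ:phi-D}
\varphi\leq\lambda(D+1).
\end{equation}

We also fix an integer $B\geq2$. Let $m$ be large and $L=Bm$. A \emph{pattern} is a family
\[
V=\{(k_i,n_i):1\leq i\leq p\},\qquad 0\leq p\leq B,
\]
with $k_1<\dots<k_p$ and $n_i>m$, such that the intervals $I_i=(k_i,k_i+n_i]$ lie in $(0,L]$. We set
\[
U(V)=\bigcup_iI_i,\qquad\|V\|=\sum_i(n_i-m),
\]
and call $V$ \emph{connected} if $U(V)$ is a non-empty interval. Let $w$ be a word indexed by a set containing $U(V)$, and let $u_i$ be its restriction to $I_i$. We say that $w$ \emph{realizes} $V$ if $u_i\in\mc N$ for all $i$.

Whether or not $w$ realizes $V$, let $r_i$ be the largest $r\leq n_i$ such that $u_i|r\sim u_j|r$ for some $j>i$ with $n_j\geq r$. For the last index we set $r_p=0$. The \emph{repeated part} of $V$ is the pattern
\[
V_w=\{(k_i,r_i):r_i>m\}.
\]
It does not depend on $g$. If $V$ is non-empty, then $\#V_w<\#V$. If $w$ realizes $V$, then it realizes $V_w$.

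Finally, divide $(0,L]$ into $B$ \emph{blocks} of length $m$. Given a strictly positive probability vector $\nu$ on $A^m$ and a set $U\subset(0,L]$, let $\nu_U(w)$ be the product of the $\nu$-probabilities of the restrictions of $w$ to the blocks contained in $U$. Below, $C$ may depend on $B$, $H$ and $d$, but not on $m$ or $\nu$. Note that there are at most $L^C$ patterns.

\begin{lemma}\label{LEM:two-estimates}
Let $V$ be a pattern.
\begin{enumerate}
\item For every $w$, we have $\PP(w\text{ realizes }V\mid\mc G_m)\leq L^Ce^{-\lambda(\|V\|-\|V_w\|)}$.
\item If $S$ is an interval with $U(V)\subset S\subset(0,L]$, then
\[
\sum_{w\in A^S}\frac{\nu_S(w)}{\nu_{U(V_w)}(w)}\leq2^{2dm}L^C .
\]
For $S=(0,L]$, the factor $2^{2dm}$ can be omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Y_i=g_{n_i}(z_{u_i})$. If $w$ realizes $V$, then $|Y_i|\leq H2^{-\alpha n_i}$ for all $i$. Suppose that $r_i<n_i$, and let $r=\max\{r_i,m\}+1$ and $v=u_i|r$. The variable $\xi_v$ enters $Y_i$ with coefficient $b_r$. It does not enter $Y_j$ for any $j>i$, because either $n_j<r$ or $u_j|r\not\sim v$. Conditionally on all other variables, the bound on $Y_i$ holds with probability at most
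\[
H2^{-\alpha n_i}/b_r\leq2H(L+1)^2e^{-\lambda(n_i-\max\{r_i,m\})}.
\]
For $r_i=n_i$, the last expression exceeds $1$ and is a trivial bound. We apply this for $i=1,\dots,p$ in turn, and note that $\sum_i(n_i-\max\{r_i,m\})=\|V\|-\|V_w\|$.

(2) We split the sum according to $V'=V_w$. We also fix, for each $(k_i,r_i)\in V'$, an index $j>i$ with $u_i|r_i\sim u_j|r_i$ and the vector $\beta$ in \eqref{EQ:adjacent}. There are at most $L^C$ choices for these data. Carries in binary addition move to the left. Hence, for $1\leq s\leq r_i$, the letter at position $k_i+s$ is determined by $\beta$ and by the letters at $k_j+s,\dots,k_j+r_i$. These positions lie in $S$, strictly to the right of $k_i+s$. Reading from right to left, we see that the data and the restriction of $w$ to $S\setminus U(V')$ determine $w$.

In particular, $w$ is determined by the data and its letters outside the blocks contained in $U(V')$. When we sum over these letters, each remaining block contained in $S$ contributes a factor $1$. The positions of $S$ in incomplete blocks contribute at most $2^{2dm}$, and there are none if $S=(0,L]$.
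\end{proof}

These two estimates show that words with many close approaches have small weight.

\begin{lemma}\label{LEM:small-weight}
Let $\nu$ be $\mc G_m$-measurable. With probability at least $1-L^C(2/e)^{2dm}$, every pattern $V$ and every word $w$ realizing it satisfy
\begin{equation}\label{EQ:small-weight}
\nu_{U(V)}(w)\,e^{\lambda\|V\|}\leq e^{2dm\#V}.
\end{equation}
\end{lemma}

\begin{proof}
For a connected pattern $V$ and $w\in A^{U(V)}$, consider the $\mc G_m$-measurable quantity
\[
R(V,w)=e^{-2dm}\,\frac{\nu_{U(V)}(w)\,e^{\lambda\|V\|}}{\nu_{U(V_w)}(w)\,e^{\lambda\|V_w\|}} .
\]
By Lemma~\ref{LEM:two-estimates}, the sum of $R(V,w)$ over all pairs such that $w$ realizes $V$ has expectation at most $L^C(2/e)^{2dm}$. With the claimed probability, we therefore have $R(V,w)\leq1$ for all these pairs.

Now \eqref{EQ:small-weight} follows by induction on $\#V$. It is trivial for the empty pattern. If $V$ is connected, we use $R(V,w)\leq1$ and $\#V_w\leq\#V-1$. Otherwise, both sides factorize over the maximal intervals of $U(V)$.
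\end{proof}

For $w\in A^L$ and $0\leq k<L$, let $D_k(w)$ be the length of the longest prefix of $w_{k+1}\cdots w_L$ that lies in $\mc N$. We define the $\mc G_L$-measurable function
\[
E(w)=\sum_{k=0}^{L-1}\bigl(\lambda D_k(w)-4dm\bigr)_+ .
\]

\begin{prop}\label{PROP:one-scale}
For all large $m$ and every strictly positive $\mc G_m$-measurable probability vector $\nu$ on $A^m$,
\[
\PP\Bigl(\sum_{w\in A^L}\nu^{\otimes B}(w)e^{E(w)}>2\Bigr)\leq e^{-m/2}.
\]
\end{prop}

\begin{proof}
Assume that the conclusion of Lemma~\ref{LEM:small-weight} holds both for $\nu$ and for the uniform vector. Given $w$, let $V$ consist of the pairs $(k,D_k(w))$ with $\lambda D_k(w)>4dm$. Any $B$ of these pairs would form a pattern $V'$ with $\lambda\|V'\|\geq3dL$. Then \eqref{EQ:small-weight} for the uniform vector would give $2^{-dL}e^{3dL}\leq e^{2dL}$, which is false. So $V$ is a pattern. It is realized by $w$, and $E(w)\leq\lambda\|V\|-3dm\#V$.

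Applying \eqref{EQ:small-weight} to $V_w$, we get
\[
e^{E(w)}\leq e^{-dm\#V}\,\frac{e^{\lambda(\|V\|-\|V_w\|)}}{\nu_{U(V_w)}(w)} .
\]
Consequently, the sum in the statement is at most $1+Z$, where
\[
Z=e^{-dm}\sum_{V\neq\varnothing}\ \sum_{\substack{w\in A^L\\ w\text{ realizes }V}}e^{\lambda(\|V\|-\|V_w\|)}\,\frac{\nu^{\otimes B}(w)}{\nu_{U(V_w)}(w)} .
\]
Lemma~\ref{LEM:two-estimates} gives $\EE Z\leq L^Ce^{-dm}$. The probability in question is thus at most $2L^C(2/e)^{2dm}+L^Ce^{-dm}$. This is less than $e^{-m/2}$ for large $m$.
\end{proof}

\begin{coro}\label{COR:one-tame}
The function $g$ in \eqref{EQ:random} is almost surely $1$-tame.
\end{coro}

\begin{proof}
Fix a large integer $R$, and let $B=R^R$. For $0\leq i<R$, set $L_{i,j}=R^iB^j$, and let $E_{i,j}$ be the function $E$ for $m=L_{i,j-1}$. By Proposition~\ref{PROP:one-scale}, Lemma~\ref{LEM:scales} applies for each $i$, with $\mc F_j=\mc G_{L_{i,j}}$. Almost surely, its conclusion holds for all $R$, $i$ and $H$. We choose $H$ such that \eqref{EQ:phi-D} holds.

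For an invariant measure $\mu'$, we have $\mu'(E_{i,j})/L_{i,j}=\mu'(f_{i,j}\circ D)$, where
\[
f_{i,j}(n)=\frac1{L_{i,j}}\sum_{s=1}^{L_{i,j}}\bigl(\lambda\min\{n,s\}-4dL_{i,j-1}\bigr)_+ .
\]
If $RL_{i,j-1}\leq n\leq L_{i,j}/R$, then $f_{i,j}(n)\geq(1-1/R)(\lambda-4d/R)n$. Given $J$, every large $n$ lies in such a range with $j>J$, for all but at most two values of $i$. Hence there is $n_0\geq1$ such that
\[
\frac1R\sum_{i<R}\sum_{j>J}f_{i,j}(n)\geq\kappa_R\lambda n\quad\text{for }n\geq n_0,\qquad
\kappa_R=\Bigl(1-\frac2R\Bigr)\Bigl(1-\frac1R\Bigr)\Bigl(1-\frac{4d}{\lambda R}\Bigr).
\]
By monotonicity, this includes $n=\infty$. By \eqref{EQ:phi-D}, the left-hand side at $n=D(x)$ is at least $\kappa_R(\varphi(x)-\lambda n_0)_+$. Averaging the conclusion of Lemma~\ref{LEM:scales} over $i$ and applying Lemma~\ref{LEM:criterion}, we find that $g$ is $\kappa_R$-tame.

In particular, $\mu(\psi)$ is bounded on $\mc M$. Since $\kappa_R\to1$, the map $\mu\mapsto h(\mu)-\mu(\psi)$ is a uniform limit of upper semicontinuous functions, and so it is upper semicontinuous.
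\end{proof}

\section{Periodic orbits close to the singularities}\label{SEC:deep}

We now show, conversely, that entropy above the level $\lambda$ can be converted into closeness to the zeros. For a word $v$, let $y_v\in Q_v$ be the periodic point with expansion $vvv\cdots$.

\begin{prop}\label{PROP:deep}
Let $d\geq2$, and let $g$ be given by \eqref{EQ:random}. Almost surely, if $g$ has a zero, the following holds for every $q$ and every $\mc W\subset A^q$ with $\omega:=\#\mc W>2^{\alpha q}$. There is a word $u$ such that, for infinitely many $n$, some $w\in\mc W^n$ satisfies $|g(y_{uw})|\leq\omega^{-n}$.
\end{prop}

\begin{proof}
It suffices to treat one set $\mc W$. Call $u$ \emph{successful} if it has the stated property. Let $j$ be large and $|u|=\lceil5j/4\rceil$. We condition on $\mc G_j$ and assume that $|g_j|\leq b_{j+1}$ on $Q_u$. Let $Z_n$ be the number of $w\in\mc W^n$ with $|g(y_{uw})|\leq\omega^{-n}$. The constants $c,C>0$ below do not depend on $j$ or $n$.

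Each $g(y_{uw})$ is Gaussian. Its mean is at most $b_{j+1}$ in modulus, and its standard deviation lies between $b_{j+1}$ and $Cb_{j+1}$. For large $n$, this gives
\[
c/b_{j+1}\leq\EE Z_n\leq1/b_{j+1}.
\]
Given $w$ and $0\leq k\leq n$, at most $4^d\omega^{n-k}$ words $w'$ have $y_{uw'}$ within distance $2^{-|u|-qk}$ of $y_{uw}$. Suppose that the distance exceeds $2^{-|u|-q(k+1)}$. Then some $\phi_v$ with $|v|=|u|+q(k+1)+1$ equals $1$ at $y_{uw}$ and $0$ at $y_{uw'}$. So both words are counted with probability at most $\omega^{-2n}/(b_{j+1}b_{|v|})$. Since $\omega>2^{\alpha q}$, we obtain
\[
\EE Z_n^2\leq4^d\,\EE Z_n+\frac{4^d}{b_{j+1}}\sum_{k=0}^{n-1}\frac{\omega^{-k}}{b_{|u|+q(k+1)+1}}\leq\frac{C}{b_{j+1}b_{|u|}} .
\]
Therefore $\PP(Z_n>0)\geq cb_{|u|}/b_{j+1}\geq c2^{-j/4}$ for all large $n$. By Fatou's lemma, $u$ is successful with conditional probability at least $c2^{-j/4}$.

Let $\Omega_j\in\mc G_j$ be the event that there are at least $2^{j/2}$ words $u$ as above whose cubes have mutual distances greater than $2^{2-j}$. The restrictions of $g-g_j$ to these cubes are independent. Hence the probability that $\Omega_j$ occurs and no word is successful is at most $(1-c2^{-j/4})^{2^{j/2}}$, which tends to $0$.

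It remains to show that, almost surely, $\Omega_j$ occurs for all large $j$ if $g$ has a zero. Due to the constant term in \eqref{EQ:random}, neither $\min g$ nor $\max g$ is zero, so $g$ changes sign. Thus there are two fixed balls such that, for all large $j$, the function $g_j$ is positive on the first and negative on the second. As $d\geq2$, we can join them by at least $2^{j/2}$ parallel segments at mutual distances greater than $2^{3-j}$. Each segment contains a zero of $g_j$. The $C^\alpha$ norms of the $g_j$ are bounded, so on a cube of generation $\lceil5j/4\rceil$ containing such a zero we have $|g_j|=O(2^{-5\alpha j/4})$. This is less than $b_{j+1}$ for large $j$.
\end{proof}

\begin{coro}\label{COR:deep}
Let $d\geq2$. Almost surely, if $g$ has a zero, then $a_-\leq a_\infty$, and $g$ is not $\kappa$-tame for any $\kappa>1$.
\end{coro}

\begin{proof}
By Corollary~\ref{COR:one-tame}, all integrals of $\psi$ are finite. Let $h(\mu)\geq\lambda$. We need to show that $a_-\leq\mu(\psi)-h(\mu)$. By mixing $\mu$ with a small multiple of Lebesgue measure, we may assume that $h(\mu)>\lambda$. Let $0<\eps<h(\mu)-\lambda$, and choose a continuous $F\geq\psi$ with $\mu(F)<\mu(\psi)+\eps$.

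On the full shift, $\mu$ can be approximated by ergodic measures, both weakly and in entropy \cite{EKW}. The theorems of Birkhoff and Shannon--McMillan then provide $q$ and $\mc W\subset A^q$ such that $\log\#\mc W\geq q(h(\mu)-\eps)$ and $S_qF\leq q(\mu(\psi)+\eps)$ on the cylinders of all words in $\mc W$. Along a periodic orbit from Proposition~\ref{PROP:deep}, we bound $\psi$ by $-n\log\#\mc W$ at $y_{uw}$ and by $F$ at the other points. The average of $\psi$ is then at most $\mu(\psi)-h(\mu)+2\eps+o(1)$ as $n\to\infty$. This proves $a_-\leq a_\infty$.

For the second claim, take $\mc W=A$. The resulting periodic measures $\mu_n$ have a limit $\mu$ along a subsequence. Comparing $\varphi$ with $\min\{\varphi,K\}$ shows that $\liminf\mu_n(\varphi)\geq\mu(\varphi)+d\log2$. If $g$ is $\kappa$-tame, it follows that $\kappa d\log2\leq h(\mu)\leq d\log2$.
\end{proof}

\section{Analyticity of the pressure}\label{SEC:analytic}

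We return to a general system $(\Lambda,T)$ and fix a $\kappa$-tame function $g$. Define the \emph{depth} of $x\in\Sigma$ by
\[
N(x)=\sup\Bigl\{n\geq1:\min_{C_n(x)}|g|\leq e^{-\lambda n}\Bigr\},
\]
with $N(x)=0$ if the set is empty. Whether $N(x)<n$ depends only on $C_n(x)$, and in this case $|g|>e^{-\lambda n}$ on $C_n(x)$. By \eqref{EQ:osc}, we have $\varphi=\lambda N+O(1)$.

\begin{lemma}\label{LEM:heteroclinic}
If $x\in\Sigma$ is eventually periodic in both directions, then $N$ is bounded along the orbit of $x$.
\end{lemma}

\begin{proof}
Suppose that $g(x)=0$. Close up the restriction of $x$ to $(-n,n]$ by a word of bounded length, and let $\mu_n$ be the resulting periodic measure. A limit $\mu$ of these measures is carried by at most two periodic orbits, so $h(\mu)=0$. The orbit of $\mu_n$ contains a point with $\varphi\geq\lambda n-C$. Hence $\liminf\mu_n(\varphi)\geq\mu(\varphi)+\lambda/2$, which contradicts tameness. The same argument applies to all points in the orbit closure of $x$, so $g$ has no zero on this compact set.
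\end{proof}

Let $\mathbb K=\Z$ and $\iota=2$ in the invertible case, and let $\mathbb K=\{k\leq0\}$ and $\iota=1$ in the expanding case. For $\ell\in\N$ and $0<\gamma<1$, set
\[
Y=Y_{\ell,\gamma}=\{x\in\Sigma:N(\sigma^kx)<\ell+\gamma|k|\text{ for all }k\in\mathbb K\}.
\]
Every invariant measure satisfies
\begin{equation}\label{EQ:Y}
1-\mu(Y)\leq\sum_{k\in\mathbb K}\mu\{N\geq\ell+\gamma|k|\}\leq\frac\iota\gamma\,\mu\bigl((N-\ell+1)_+\bigr).
\end{equation}
In particular, $\mu(Y)>0$ if $\ell$ is large enough, depending on $\mu$. We compare $P$ with
\[
P_{\ell,\gamma}(t)=\sup\{h(\mu)+t\mu(\psi):\mu\in\mc M,\ \mu(Y_{\ell,\gamma})\leq1-\gamma\}.
\]
We say that there is a \emph{gap} at $t$ if $P_{\ell,\gamma}(t)<P(t)$ for some $\ell$ and $\gamma$.

\begin{lemma}\label{LEM:gap}
If there is no gap at $t$, then for every $\gamma\in(0,1)$ there are $\mu\in\mc M$ and $\delta\geq\gamma^2\lambda/\iota$ such that
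\[
\kappa\delta\leq h(\mu)\qquad\text{and}\qquad P(t)\leq h(\mu)+t\mu(\psi)-(\kappa+t)\delta .
\]
\end{lemma}

\begin{proof}
Choose $\mu_\ell$ with $\mu_\ell(Y_{\ell,\gamma})\leq1-\gamma$ and $h(\mu_\ell)+t\mu_\ell(\psi)\to P(t)$. Along a subsequence, we have $\mu_\ell\to\mu$, $h(\mu_\ell)\to h_*$ and $\mu_\ell(\varphi)\to\mu(\varphi)+\delta$. For fixed $K$ and large $\ell$, we have $(\varphi-K)_+\geq\lambda(N-\ell+1)_+$. Thus \eqref{EQ:Y} gives
\[
\mu(\varphi)+\delta\geq\mu(\min\{\varphi,K\})+\gamma^2\lambda/\iota ,
\]
and letting $K\to\infty$ yields the bound on $\delta$. By tameness, $0\leq h_*\leq h(\mu)-\kappa\delta$. Both claims follow, since $P(t)=h_*+t\mu(\psi)-t\delta$.
\end{proof}

Next we describe the first return map to $Y$, with return time $\tau$. Say that $x$ is \emph{free} on an interval $[i,i']$ if
\[
N(\sigma^kx)<\ell+\gamma|k-j|\qquad\text{whenever }j\in\{i,i'\},\ k\in[i,i']\text{ and }k-j\in\mathbb K .
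\]
Freeness on $[0,n]$ depends only on the restriction of $x$ to the smallest interval containing $W_\ell$ and $n+W_\ell$. Call this restriction an \emph{edge} $e$ of duration $\tau(e)=n\geq1$ if $x$ is free on $[0,n]$, and there is no $0<j<n$ such that $x$ is free on both $[0,j]$ and $[j,n]$. The restrictions to $W_\ell$ and $n+W_\ell$ are the initial and terminal vertices of $e$.

If $x$ and $\sigma^nx$ lie in $Y$, then $x$ is free on $[0,n]$. In this case, for $0<j<n$, we have $\sigma^jx\in Y$ if and only if $x$ is free on $[0,j]$ and on $[j,n]$. Conversely, if $\Z$ is tiled by intervals on which $x$ is free, then $\sigma^jx\in Y$ for every endpoint $j$. Hence the return map, on the points that return infinitely often in both directions, is conjugate to the shift on the bi-infinite paths of a graph. This graph has finitely many vertices and countably many edges. Let $\Gamma$ be the subgraph spanned by the vertices that lie on cycles, and let $\Psi=S_\tau\psi$.

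\begin{lemma}\label{LEM:graph}
The graph $\Gamma$ and the induced potential $\Psi$ have the following properties.
\begin{enumerate}
\item $\Gamma$ is strongly connected.
\item If the paths of $x$ and $y$ agree at the places $-i,\dots,i$, where $i\geq0$, then $|\Psi(x)-\Psi(y)|\leq Ce^{-\lambda i}$.
\item For every $t\in\R$,
\[
\limsup_{n\to\infty}\frac1n\log\sum_{e\in\Gamma,\ \tau(e)=n}\sup_ee^{t\Psi}\leq P_{\ell,\gamma}(t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y$ and $y'$ be the periodic points of two cycles. Choose $x\in\Sigma$ that agrees with $y$ far to the left and with a shift of $y'$ far to the right. By Lemma~\ref{LEM:heteroclinic}, the sequence $N(\sigma^kx)$ is bounded. For large $|k|$ it therefore agrees with the corresponding sequence for the periodic point. It follows that $x$ visits $Y$ at all sufficiently remote times at which the periodic point does. The path of $x$ thus leads from the first cycle to the second.

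(2) Let $n=\tau(x)$ and $0\leq k<n$. Set $s=\min\{k,n-k\}$ in the invertible case and $s=n-k$ in the expanding case. Then $|g|\geq e^{-\lambda(\ell+1+\gamma s)}$ at both $\sigma^kx$ and $\sigma^ky$, and these points agree on $W_{\ell+s+i}$. By \eqref{EQ:osc},
\[
|\psi(\sigma^kx)-\psi(\sigma^ky)|\leq Ce^{-(1-\gamma)\lambda s}e^{-\lambda i}.
\]
Summing over $k$ gives the claim.

(3) It suffices to bound the part $Z_n$ of the sum that comes from edges between two given vertices. Complete each of these edges to a loop by one fixed path, of duration $r$. Concatenate the loops independently, with probabilities proportional to $\sup_ee^{t\Psi}$, and average over shifts. This gives $\mu\in\mc M$ with $\mu(Y)=O(1/n)$. By (2), it satisfies
\[
(n+r)\bigl(h(\mu)+t\mu(\psi)\bigr)=\log Z_n+O(1).
\]
For large $n$, the measure $\mu$ is admissible in the definition of $P_{\ell,\gamma}$.
\end{proof}

We use the following facts about the path space of a strongly connected graph with finitely many vertices and countably many edges \cite[Ch.~2]{MU}, \cite{Sarig}. They hold for potentials $\Phi$ with exponentially decaying variations, as in Lemma~\ref{LEM:graph}(2). (Two-sided potentials are reduced to one-sided ones by a bounded coboundary that depends linearly on $\Phi$ \cite{Daon}, and periodic graphs are handled by passing to a power.)
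\begin{enumerate}
\item[(a)] The pressure $\mc P_\Gamma(\Phi)$ is the supremum of $h(m)+m(\Phi)$ over the invariant measures $m$ with $\Phi\in L^1(m)$. The supremum may be restricted to ergodic measures that use finitely many edges.
\item[(b)] If $\sum_e\sup_e(1+|\Phi|)e^\Phi<\infty$, there is a unique equilibrium measure $m$, and $m(e)\leq C\sup_ee^\Phi$.
\item[(c)] If $\Phi$ depends linearly on finitely many parameters, then $\mc P_\Gamma(\Phi)$ is real analytic on every open set of parameters on which $\sum_e\sup_ee^\Phi<\infty$.
\end{enumerate}
We apply this to $\Phi_{t,s}=t\Psi-s\tau$. An ergodic measure $\mu$ with $\mu(Y)>0$ induces an ergodic measure $m$ on the paths in $\Gamma$, and every ergodic $m$ with $m(\tau)<\infty$ arises in this way. The formulas of Kac and Abramov give
\begin{equation}\label{EQ:Abramov}
h(m)+m(\Phi_{t,s})=m(\tau)\bigl(h(\mu)+t\mu(\psi)-s\bigr).
\end{equation}

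\begin{prop}\label{PROP:inducing}
If there is a gap at $t_0$, then $P$ is real analytic near $t_0$, and $t_0\psi$ has a unique equilibrium measure.
\end{prop}

\begin{proof}
Fix $\ell$ and $\gamma$ that give the gap. Since $\mu(\psi)$ is bounded on $\mc M$, the function $P$ is Lipschitz continuous, and so is $P_{\ell,\gamma}$ unless it equals $-\infty$. Hence $P_{\ell,\gamma}(t)<s$ for all $(t,s)$ near $(t_0,P(t_0))$. By Lemma~\ref{LEM:graph}(3) and (c), the function $G(t,s)=\mc P_\Gamma(\Phi_{t,s})$ is analytic there. Moreover, $\partial_sG\leq-1$ because $\tau\geq1$.

By (a) and \eqref{EQ:Abramov}, we have $G(t,P(t))\leq0$. If $P_{\ell,\gamma}(t)<s<P(t)$, there is an ergodic $\mu$ with $h(\mu)+t\mu(\psi)>s$. This measure must charge $Y$, so $G(t,s)>0$. By continuity, $G(t,P(t))=0$ for $t$ near $t_0$. The implicit function theorem shows that $P$ is analytic.

Summability on an open set of parameters implies that (b) applies to $\Phi_{t_0,P(t_0)}$, and that its equilibrium measure $m$ has $m(\tau)<\infty$. By \eqref{EQ:Abramov}, $m$ comes from an equilibrium measure of $t_0\psi$. Conversely, every ergodic equilibrium measure of $t_0\psi$ charges $Y$ because of the gap, and so it induces $m$. Uniqueness follows by ergodic decomposition.
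\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:analytic}]
The pressure is finite because $a_->-\infty$. For $t>-\kappa$, the conclusion of Lemma~\ref{LEM:gap} would give $P(t)<P(t)$. So there is a gap at $t$, and Proposition~\ref{PROP:inducing} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Both $a_-$ and $a_\infty$ are upper semicontinuous in $g$, and $\kappa$-tameness is a Borel property that passes to smaller $\kappa$. By Corollaries~\ref{COR:one-tame} and~\ref{COR:deep}, a prevalent $g$ therefore has no zeros or satisfies both (1) and $a_-\leq a_\infty$. We fix $g$ of the second kind.

Suppose that there is no gap at some $t\leq-1$. Lemma~\ref{LEM:gap}, with $\kappa=\iota=1$, gives measures $\mu$ with $h(\mu)\geq\delta\geq\gamma^2\lambda$ and
\[
P(t)\leq h(\mu)+t\mu(\psi)+(|t|-1)\delta\leq|t|\bigl(h(\mu)-\mu(\psi)\bigr).
\]
Let $\gamma\to1$ and pass to a limit measure. Both $h(\mu)$ and $h(\mu)-\mu(\psi)$ are upper semicontinuous, so $P(t)\leq ta_\infty$. Together with Theorem~\ref{THM:analytic}, this shows that
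\begin{equation}\label{EQ:final-gap}
\text{there is a gap at $t$ if $t>-1$, or if $t\leq-1$ and $P(t)>ta_\infty$.}
\end{equation}

The function $P(t)-ta_-$ is continuous, non-negative, non-decreasing, and positive at $t=0$. Its zero set is thus of the form $(-\infty,t_c]$, with $t_c\in[-\infty,0)$. For negative $t>t_c$, we have $P(t)>ta_-\geq ta_\infty$. By \eqref{EQ:final-gap} and Proposition~\ref{PROP:inducing}, we obtain analyticity and uniqueness on $(t_c,\infty)$.

If $t_c$ is finite, there is no gap at $t_c$. Otherwise $P$ would be analytic on $\R$, and hence equal to $ta_-$ everywhere. By \eqref{EQ:final-gap}, it follows that $t_c\leq-1$ and $t_ca_-=P(t_c)\leq t_ca_\infty$. The last inequality forces $a_-=a_\infty$.
\end{proof}

\begin{remark}\label{REM:nofreeze}
Let $F\geq0$ be smooth and vanish only at the fixed point $0$. If $g$ is $1$-tame, then so is $e^{nF}g$. As $n\to\infty$, the value $a_-$ for $e^{nF}g$ stays below $\psi(0)$, whereas $a_\infty$ tends to infinity. Multiplication by $e^{nF}$ is a linear automorphism of $C^\alpha$, and countable unions of shy sets (complements of prevalent sets) are shy \cite{HSY}. Hence the functions that change sign and have analytic pressure on all of $\R$ do not form a shy set.
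\end{remark}

\section{The Birkhoff spectrum}\label{SEC:spectrum}

Let $g$ be tame for the doubling map. Since $\psi$ depends only on the positive coordinates, Birkhoff averages can be studied on $A^{\N}$. With the usual metric, in which cylinders of length $n$ have diameter $2^{-n}$, the map $\pi$ preserves Hausdorff dimension. We write $[w]$ for the cylinder of a word $w$.

\begin{lemma}\label{LEM:upper}
For $w\in A^n$, let $\Psi_n(w)=\sup_{[w]}S_n\psi$. For all $t\in\R$, we have
\[
\limsup_{n\to\infty}\frac1n\log\sum_{w\in A^n}e^{t\Psi_n(w)}\leq P(t).
\]
Moreover, $\Psi_n(x|n)/n\to a$ whenever $a\in\R$ and $x\in X(a)$.
\end{lemma}

\begin{proof}
The periodic point in $[w]$ shows that $\Psi_n(w)\geq na_-$. For $t>0$, the left-hand side is at most $\mc P(t\max\{\psi,-K\})$, which decreases to $P(t)$ as $K\to\infty$. For $t\leq0$, concatenate words of length $n$ independently, with probabilities $\rho(w)$ proportional to $e^{t\Psi_n(w)}$. The resulting invariant measure satisfies $n\mu(\psi)\leq\sum_w\rho(w)\Psi_n(w)$. Hence $\log\sum_we^{t\Psi_n(w)}\leq n(h(\mu)+t\mu(\psi))\leq nP(t)$.

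If $x\in X(a)$, then $\psi(\sigma^nx)=o(n)$. Let $\eps>0$ and $n'=\lfloor(1-\eps)n\rfloor$. For $y\in[x|n]$ and $k<n'$, we obtain from \eqref{EQ:osc} that $g(\sigma^ky)/g(\sigma^kx)=1+O(e^{-\lambda\eps n/2})$. Therefore
\[
S_n\psi(x)\leq\Psi_n(x|n)\leq S_{n'}\psi(x)+C\eps n+O(1),
\]
which gives the second claim.
\end{proof}

\begin{lemma}\label{LEM:lower}
There is an increasing sequence of mixing subshifts of finite type $\Sigma_j$, on which $g$ has no zeros, such that the pressure $P_j(t)$ of $t\psi$ on $\Sigma_j$ converges to $P(t)$ for every $t\in\R$.
\end{lemma}

\begin{proof}
The set $\Sigma_j'=\{x:N(\sigma^kx)<j\text{ for all }k\in\Z\}$ is a subshift of finite type. For large $j$ it contains the constant sequence $0$, and we let $\Sigma_j$ be the irreducible component of this fixed point. It is mixing. By Lemma~\ref{LEM:heteroclinic}, any periodic point is connected to the fixed point in both directions by orbits of bounded depth. So every irreducible component of $\Sigma_j'$ lies in some $\Sigma_{j'}$.

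Given $s<P(t)$, choose an ergodic $\mu$ with $h(\mu)+t\mu(\psi)>s$, and choose $Y$ with $\mu(Y)>0$. By \eqref{EQ:Abramov} and (a), there is an ergodic measure that satisfies the same inequality and uses only finitely many edges. The depth is bounded on its support, so it is carried by some $\Sigma_j$. Hence $P_j(t)>s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:spectrum}]
(1) Let $a,t\in\R$ and $\eps>0$. By Lemma~\ref{LEM:upper}, the number of words $w\in A^n$ with $|\Psi_n(w)-na|\leq\eps n$ is at most
\[
\exp\bigl(n(P(t)-ta+|t|\eps)+o(n)\bigr),
\]
and each $x\in X(a)$ starts with such a word for all large $n$. This gives the upper bound for the dimension. If $a\notin[a_-,a_+]$, then $P(t)-ta<0$ for a suitable $t$, and $X(a)$ is empty.

Now let $a_-<a<a_+$, so that $P(t)-ta\to\infty$ as $|t|\to\infty$. By Lemma~\ref{LEM:lower}, there are $t_-<0<t_+$ with $P_j(t_\pm)-t_\pm a>d\log2\geq P_j(0)$ for all large $j$. Thus $a$ is interior to the range of averages on $\Sigma_j$, and the convex function $P_j(t)-ta$ has its minimum in $[t_-,t_+]$. Since $\psi$ is H\"older continuous on $\Sigma_j$, the classical formula \cite{PW} gives
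\[
\dim_HX(a)\geq\frac1{\log2}\min_{t\in[t_-,t_+]}\bigl(P_j(t)-ta\bigr).
\]
By Dini's theorem, $P_j\to P$ uniformly on $[t_-,t_+]$, which proves the lower bound.

(2) Suppose that $S_n\psi(x)/\Theta(n)$ has a finite limit. We may assume that $\psi$ is finite along the orbit of $x$. Then $\varphi(\sigma^nx)=o(\Theta(n))$, and so $K_n=\max_{k<n}\varphi(\sigma^kx)_+$ satisfies $K_n=o(\Theta(n))$. Let $q=n+\lceil K_n/\lambda\rceil$, and let $y$ be the point of period $q$ in $[x|q]$. For $k<n$, we have
\[
|g(\sigma^ky)|\leq|g(\sigma^kx)|+Ce^{-K_n}\leq(1+C)\,|g(\sigma^kx)| .
\]
Hence $qa_-\leq S_q\psi(y)\leq S_n\psi(x)+O(q)$. As $\psi$ is bounded above, we conclude that $S_n\psi(x)=O(n+K_n)=o(\Theta(n))$. So the limit is zero.
\end{proof}

\end{document}
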